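# Rigorous constraints on magnetic order in the strong-anisotropy limit of the random-anisotropy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-component strong random-anisotropy model (SRAM) on the simple cubic lattice. Simulations for $N=3$ indicate an Ising spin-glass transition at which the magnetic variables are not critical. We prove two results on the magnetic part of this picture. First, for every $N\ge2$ and every positive temperature there is no ordinary ferromagnetic phase: a nonzero spontaneous magnetization would require uncountably many pure states with the same magnetization vector. Second, for $N\ge35$ magnetic correlations decay exponentially, uniformly in the temperature down to $T=0$. For these $N$, periodic and antiperiodic samples have the same distribution up to an exponentially small error, and the stiffness exponent obeys the spin-glass bound $\theta\le1$. We do not prove that the glass transition exists, and we do not determine its exponents.

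## 1. Introduction

Amorphous rare-earth alloys are usually described by a ferromagnet with a randomly oriented easy axis at each site [1]. When the anisotropy is infinite, each spin lies along its axis, $s_x=\sigma_xu_x$ with $\sigma_x=\pm1$, and

$$
\mathcal H=-\sum_{\langle xy\rangle}j_{xy}\sigma_x\sigma_y,\qquad j_{xy}=u_x\cdot u_y .\tag{1}
$$

Here the $u_x$ are independent and uniform on the unit sphere of $\mathbb R^N$. The SRAM (1) is an Ising model with correlated random bonds. It has long been conjectured [2] to be in the universality class of the Ising spin-glass model (ISGM), whose bonds are independent.

Parisen Toldin, Pelissetto and Vicari [3] simulated the case $N=3$. They found a transition at $\beta_c=1.08(4)$, with overlap exponents close to those of the ISGM, and no magnetic criticality near it. They expected ISGM behavior for all $N\ge3$, and left open whether the transition for $N=2$ is glassy or ferromagnetic.

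Later work has been numerical. Exact ground states for $L\le10$ gave $\theta\approx0.2$ and favored zero magnetization, but could not decide whether there is quasi-long-range order (QLRO) at low temperature [4]. At finite anisotropy, Ref. [5] found evidence of a glass transition for $N=3$, while Ref. [6] reported apparent ferromagnetism for $N=2$.

The analytic arguments are heuristic or approximate. They include the Imry–Ma argument [7,8] and the Cayley-tree and Migdal–Kadanoff calculations of Ref. [9], which favor a spin glass at large $N$. The rigorous Imry–Ma theorems [10,11] control the operator to which the disorder couples. For random anisotropy this is the quadrupole $s_xs_x^T$, which in model (1) is frozen to $u_xu_x^T$. They therefore do not bound the magnetization. We know of no earlier rigorous result on magnetic order in model (1) at low temperature in three dimensions.

In this paper we prove the following theorems on $\mathbb Z^3$. The notation is defined in Sec. 2.

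**Theorem 1.** *Let $N\ge2$ and $0<\beta<\infty$, and suppose that the spontaneous magnetization $m^*$ is positive. Consider a metastate selected by a vanishing field along $e$. Then, for almost every $u$:*

*(a) the metastate $\kappa_u$ has no atoms;*

*(b) no pure state has positive weight in the averaged state $\bar\mu_u$.*

*In particular, there are uncountably many pure states with the same magnetization vector $m^*e$.*

An ordinary ferromagnet has one pure state for each direction of the magnetization. Theorem 1 excludes such a phase at every positive temperature, for the model simulated in [3] and also for $N=2$.

**Theorem 2.** *Let $N\ge35$, so that*

$$
q\equiv\frac{732\,(N-7)}{(N-10)(N-6)^2}<1 .
$$

*For all $0<\beta\le\infty$ and all even $L\ge8$:*

*(a) $|G_m(x)|\le2\,q^{(|x|-1)/4}$, and $m^*=0$ for every finite $\beta$;*

*(b) the distributions of the periodic couplings $j$ and the antiperiodic couplings $j^a$ differ in total variation by at most $NL\,q^{(L-4)/4}$;*

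*(c) $|\overline{\Delta F}|\le2NL^3q^{(L-4)/4}$ and $\overline{\Delta F^2}\le C_NL^2\ln L$, where $C_N$ depends only on $N$.*

Part (a) excludes ferromagnetism, QLRO and magnetic criticality on the whole temperature axis. Part (b) recovers asymptotically a symmetry that is exact in the ISGM. Part (c) gives the Fisher–Huse bound $\theta\le(d-1)/2=1$ [12], whereas an Ising ferromagnet has $\theta=2$.

These results fall short of the full picture of [3]. We prove nothing about the overlap exponents or the existence of the glass transition, which is open even for the ISGM (see, e.g., [13]). For $2\le N\le34$ we exclude neither QLRO nor a magnetized glass of the kind described in Theorem 1.

Section 2 fixes the notation and Sec. 3 develops the tools. The theorems are proved in Sec. 4 and discussed in Sec. 5.

## 2. Definitions

We first consider a periodic lattice $L^3$ with $L$ even, and write $|x|$ for the graph distance from the origin. An overline or $\mathbb E$ denotes an average. The magnetic correlation function is

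$$
G_m(x)=\overline{\langle s_0\cdot s_x\rangle}.
$$

The couplings $j^a$ are obtained from $j$ by reversing the $L^2$ bonds that cross a horizontal plane, which we call the seam. With $F=-\beta^{-1}\ln Z$, we set $\Delta F=F(j^a)-F(j)$. The stiffness exponent is defined by $|\Delta F|\sim L^\theta$. At $\beta=\infty$, $F$ is the ground-state energy and $\langle\cdot\rangle$ is the uniform average over ground states.

Now let $\beta<\infty$ and add the term $-h\sum_x s_x\cdot e$, with $|e|=1$. The limit $\psi(h)=\lim(\beta L^3)^{-1}\ln Z$ exists almost surely. It is convex, and it is independent of $e$ and of the boundary conditions. We define $m^*=\psi'(0^+)$.

For a finite set $A\subset\mathbb Z^3$, let $H_A$ be the part of the Hamiltonian that involves $A$. We write $H_A(v)$ when the axes $u_A$ are replaced by $v$. The cavity state of a measure $\mu$ on spin configurations is

$$
\mu^A(f)=\mu(fe^{\beta H_A})/\mu(e^{\beta H_A}).
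$$

Following [10,14], a *metastate* is a probability law for a pair $(u,\mu)$ with three properties.

- **(M1)** The axes are independent and uniform, and $\mu$ is a Gibbs state for the couplings $j(u)$.
- **(M2)** The law is translation invariant.
- **(M3)** For every finite $A$, $u_A$ is independent of $(u_{A^c},\mu^A)$.

We denote by $\kappa_u$ the conditional law of $\mu$ given $u$, and put $\bar\mu_u=\int\mu\,d\kappa_u$. We use two standard facts [15, Ch. 7]. Every Gibbs state has a unique, measurable decomposition into pure (extremal) states. A local change of the Hamiltonian maps pure states bijectively onto pure states, by reweighting.

The metastates of Theorem 1 are obtained from the periodic Gibbs state in a field. Let $L\to\infty$ along a subsequence, and then let $h\downarrow0$ along a subsequence of points where $\psi$ is differentiable. Limits exist by compactness. Properties (M1)–(M3) pass to the limit by continuity, and $\mathbb E\,\mu(s_0\cdot e)=m^*$.

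Let $\bar s_B$ be the average spin in a centered cube $B$. In such a metastate,

$$
\bar s_B\to m^*e\quad\text{almost surely as }B\uparrow\mathbb Z^3.\tag{2}
$$

Indeed, for every Gibbs state, every unit vector $e'$ and every $h>0$,

$$
\mu\big(e^{\beta h|B|\,\bar s_B\cdot e'}\big)\le e^{\beta|B|[\psi(h)-\psi(0)+o(1)]}.
$$

Markov's inequality, applied to a finite net of directions $e'$, gives $|\bar s_B|\le m^*+o(1)$ in probability. Since $\bar s_B\cdot e$ has mean $m^*$, we get convergence to $m^*e$ in $L^2$. The ergodic theorem makes the convergence almost sure.

## 3. The method

### 3.1. Isotropy of the averaged free energy

For a metastate and a finite set $A$, define the smooth function

$$
\Phi_A(v)=\mathbb E\ln\mu^A\big(e^{-\beta H_A(v)}\big).
$$

Let $\tau_x$ be the component of $\beta\sum_{y\sim x}\mu(\sigma_x\sigma_y)u_y$ orthogonal to $u_x$. By (M3), the gradient on the sphere at $x\in A$ is

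$$
\nabla_x\Phi_A(v)=\mathbb E[\tau_x\mid u_A=v].\tag{3}
$$

The sphere is connected, so for $A\subset B$ it follows that

$$
\mathbb E[\Phi_B(u_B)\mid u_A]=\Phi_A(u_A)+\text{const}.\tag{4}
$$

The next lemma is the argument of Aizenman and Wehr [10], applied to the axes.

**Lemma 1.** *In every metastate, $T_x(u)\equiv\mathbb E[\tau_x\mid u]$ satisfies $T_x(Ru)=R\,T_x(u)$ almost surely, for each $R\in SO(N)$.*

*Proof.* Let $R_t$ be the rotation by the angle $t$ in a fixed plane, and put $\mathcal Df(v)=\frac{d}{dt}f(R_tv)|_{t=0}$. Let $B$ be a cube of side $\ell$. Choose a function $\phi$ that equals $1$ on $B$, vanishes outside a finite set $B'$, and satisfies $\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2\le C\ell$.

Rotate each $v_x$ by $R_{t\phi_x}$. The second $t$-derivative of $j_{xy}$ is at most $(\phi_x-\phi_y)^2$ in absolute value. The second derivative of the logarithm in $\Phi_{B'}$ is a variance plus $\beta\sum j''_{xy}\langle\sigma_x\sigma_y\rangle$. It is therefore at least $-C\beta\ell$.

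Now average over the axes in $B'\setminus B$, whose law is unchanged by these rotations. By (4), the function $g(t)=\Phi_B(R_tv)$ satisfies $g''\ge-C\beta\ell$. Since $g$ has period $2\pi$,

$$
|\mathcal D\Phi_B|\le2\pi C\beta\ell .
$$

Fix $A$, and place at least $c_A\ell^3$ disjoint translates $A_i$ of it in $B$. By (4), $\mathbb E[\mathcal D\Phi_B\mid u_{A_i}]=\mathcal D\Phi_{A_i}$. These variables are independent and centered, and by (M2) they have equal variances. Bessel's inequality gives

$$
c_A\ell^3\,\mathbb E(\mathcal D\Phi_A)^2\le(2\pi C\beta\ell)^2 .
$$

Letting $\ell\to\infty$ we find $\mathcal D\Phi_A=0$. Plane rotations generate $SO(N)$, so $\Phi_A$ is rotation invariant. The claim follows from (3) and martingale convergence as $A\uparrow\mathbb Z^3$. ∎

### 3.2. What the couplings reveal about the axes

In zero field the thermal averages of the $\sigma_x$ depend on $u$ only through $j$. A magnetic correlation between distant sites therefore requires that $j$ carry information about $u_x\cdot u_y$. We bound this information by the information-percolation method of Polyanskiy and Wu [16] and Abbe and Boix [17].

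That method needs noisy observations, whereas the $j_{xy}$ are exact inner products. We create the noise by averaging over the axes of one sublattice. A similar conditioning is used for masked Wishart matrices in [18]. The hidden variables are reflection signs, as in Wolff's embedding [19].

Throughout this subsection $N\ge35$. Choose a finite set $\mathcal S$ of even sites, which we call *stars*. For $y\notin\mathcal S$ write

$$
u_y=(\epsilon_ya_y,\,u_y^\perp),\qquad a_y\ge0,\quad\epsilon_y=\pm1 .
$$

Let $\mathcal R$ be the collection of all the $a_y$ and $u_y^\perp$. Given $\mathcal R$, the $\epsilon_y$ are independent fair signs.

For a star $x$, put $Y_x=(j_{xy})_{y\sim x}\in\mathbb R^6$. Given $\mathcal R$ and $\epsilon$, the $Y_x$ are independent, with densities

$$
p_\Gamma(Y)\propto(\det\Gamma)^{-1/2}\,\big(1-Y^T\Gamma^{-1}Y\big)_+^{\,n},\qquad n=\frac{N-8}{2}.\tag{5}
$$

Here $\Gamma=\Gamma_0+\gamma\gamma^T$ is the Gram matrix of the six neighboring axes, $\Gamma_0$ is that of the vectors $u_y^\perp$, and $\gamma=(\epsilon_ya_y)_{y\sim x}$. Thus the law of $Y_x$ depends on the six signs only through their class $X_x$ modulo a global flip. There are $32$ classes.

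**Lemma 2.** *There is a function $\rho_x\in[0,1]$ of $(a_y,u_y^\perp)_{y\sim x}$ such that the densities $p,p'$ of any two classes satisfy $(\int\sqrt{pp'})^2\ge1-\rho_x$, and*

$$
(\mathbb E\rho_x^2)^{1/2}\le\bar\rho\equiv\frac{68.6\,(N-7)}{(N-10)(N-6)^2}.
$$

*Proof.* For each class put $\Lambda=\ln(\det\Gamma/\det\Gamma_0)$. Since $\Gamma-\Gamma_0$ has rank one, $\Gamma_0\le\Gamma\le e^\Lambda\Gamma_0$.

For two classes, write $\Gamma=MM^T$ and $\Gamma'=Me^\Theta M^T$ with $\Theta$ diagonal. The difference $\Gamma'-\Gamma$ has at most one positive and one negative eigenvalue. Hence $\Theta$ has at most two nonzero entries, one in $[0,\Lambda']$ and one in $[-\Lambda,0]$. In particular,

$$
(\operatorname{tr}\Theta)^2\le\operatorname{tr}\Theta^2\le\Lambda^2+\Lambda'^2 .
$$

Let $p_t$ be the density (5) for $\Gamma_t=Me^{t\Theta}M^T$. In the variable $z=e^{-t\Theta/2}M^{-1}Y$,

$$
\partial_t\ln p_t=-\tfrac12\operatorname{tr}\Theta+n\,\frac{z^T\Theta z}{1-|z|^2}.
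$$

Under $p_t$, the variable $|z|^2$ has the $\mathrm{Beta}(3,n+1)$ law, and $\hat z=z/|z|$ is independent of it and uniform. We have

$$
\mathbb E\frac{|z|^2}{1-|z|^2}=\frac3n,\qquad
\mathbb E\frac{|z|^4}{(1-|z|^2)^2}=\frac{12}{n(n-1)},
$$

$$
\mathbb E\,\hat z^T\Theta\hat z=\frac{\operatorname{tr}\Theta}{6},\qquad
\mathbb E(\hat z^T\Theta\hat z)^2=\frac{(\operatorname{tr}\Theta)^2+2\operatorname{tr}\Theta^2}{48}.
$$

The Fisher information is therefore independent of $t$ and equals

$$
I=\mathbb E(\partial_t\ln p_t)^2=\frac{2n\operatorname{tr}\Theta^2+(\operatorname{tr}\Theta)^2}{4(n-1)} .
$$

Since $\|\partial_t\sqrt{p_t}\|_2=\sqrt I/2$, we obtain

$$
1-\Big(\int\sqrt{pp'}\Big)^2\le\big\|\sqrt p-\sqrt{p'}\big\|_2^2\le\frac I4\le\frac{N-7}{8(N-10)}\,(\Lambda^2+\Lambda'^2).
$$

Because $(\Lambda^2+\Lambda'^2)^3\le4(\Lambda^6+\Lambda'^6)$, we may take

$$
\rho_x=\min\Big\{1,\ \frac{N-7}{8(N-10)}\Big(4\sum_{\text{classes}}\Lambda^6\Big)^{1/3}\Big\}.
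$$

The actual class is uniform and independent of $\mathcal R$. The sum over classes thus has mean $32\,\mathbb E\Lambda^6$, with $\Lambda$ evaluated on the actual class.

For that class, $e^{-\Lambda}=1-\gamma^T\Gamma^{-1}\gamma$ is the squared distance of the first basis vector from the span of six independent uniform vectors. It has the $\mathrm{Beta}(\frac{N-6}2,3)$ law. Hence $\Lambda$ is a sum of three independent exponential variables with rates at least $(N-6)/2$, and

$$
\mathbb E\Lambda^6\le\frac{8!}{2}\Big(\frac2{N-6}\Big)^6 .
$$

Finally, $128\cdot8!/2=2580480<137.2^3$, which gives $(\mathbb E\rho_x^3)^{1/3}\le\bar\rho$. ∎

Given $\mathcal R$, declare each star *open* with probability $\rho_x$, independently of everything else. Let $\mathcal O$ record which stars are open, together with the classes $X_x$ of the open stars. The next lemma is a variance form of the erasure comparison of [16].

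**Lemma 3.** *Let $f$ be a bounded function of the hidden signs, and let $\mathcal Z$ be any function of them. Then*

$$
\mathbb E\big[\mathbb E(f\mid\mathcal R,\mathcal Z,Y)^2\big]\le\mathbb E\big[\mathbb E(f\mid\mathcal R,\mathcal Z,\mathcal O)^2\big].
$$

*Proof.* Fix $\mathcal R$ and consider one star. Let its class $X$ have arbitrary probabilities $c_X$, and put $\bar p=\sum_X c_Xp_X$. For any function $g$,

$$
\mathbb E\operatorname{Var}(g(X)\mid Y)=\frac12\sum_{X,X'}c_Xc_{X'}\,[g(X)-g(X')]^2\int\frac{p_Xp_{X'}}{\bar p}.
$$

By Cauchy–Schwarz, the integral is at least $(\int\sqrt{p_Xp_{X'}})^2\ge1-\rho_x$. Therefore

$$
\mathbb E\big[\mathbb E(g\mid Y)^2\big]\le(1-\rho_x)(\mathbb Eg)^2+\rho_x\,\mathbb Eg^2 .
$$

Apply this conditionally on all the other observations, with $g$ the conditional mean of $f$ given those observations and $X_x$. The right-hand side is then the value obtained when $Y_x$ is replaced by an observation that reveals $X_x$ with probability $\rho_x$, and nothing otherwise. Making this replacement for one star after another proves the lemma. ∎

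A *chain* is a sequence of distinct stars in which consecutive stars share a neighbor. It is *minimal* if no other pair of its stars shares a neighbor. A shortest open chain between two sets is minimal.

**Lemma 4.** *The probability that an open minimal chain of $r\ge1$ stars starts at a given star is at most $q^r/5$.*

*Proof.* Along a minimal chain, the $\rho_x$ in even positions are independent, and so are those in odd positions. By Cauchy–Schwarz, the chain is open with probability at most $\bar\rho^{\,r}$.

There are $12$ diagonal steps, such as $(1,1,0)$, and $6$ axial steps, such as $(2,0,0)$. Minimality forbids two consecutive steps from having opposite signs in any coordinate. A diagonal step can thus be followed by $5$ diagonal and $4$ axial steps. An axial step can be followed by $8$ diagonal and $5$ axial steps.

The corresponding transfer matrix has largest eigenvalue $\lambda=5+4\sqrt2$, with right eigenvector $(1,\sqrt2)$. Since $12+6\sqrt2<2\lambda$, there are at most $2\lambda^{r-1}$ minimal chains of $r$ stars. The result follows from $\lambda\bar\rho<q$ and $2/\lambda<1/5$. ∎

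## 4. Results

### 4.1. No ordinary ferromagnetic phase

Lemma 1 concerns only nearest-neighbor correlations. We now show that it determines correlations at all distances when only finitely many states are involved. Call a metastate *finite* if $\kappa_u$ is almost surely uniform on a fixed number $k$ of states.

**Lemma 5.** *In a finite metastate, $\bar\mu_{Ru}(\sigma_x\sigma_y)=\bar\mu_u(\sigma_x\sigma_y)$ almost surely, for all $x,y$ and each $R\in SO(N)$.*

*Proof.* Let $B$ be a cube of side at least $2$ containing $x$ and $y$, and let $A$ be its set of even sites. Denote by $\mu_i$ and $\mu_i'$ the states associated with $u$ and $Ru$.

By (M3), the set of cavity states $\{\mu_i^A\}$ depends only on $u_{A^c}$. So does the function

$$
\Pi(v;u_{A^c})=\prod_{i=1}^k\mu_i^A\big(e^{-\beta H_A(v)}\big).
$$

The gradient of $\ln\Pi$ with respect to $v_{x'}$, at $v=u_A$, is $kT_{x'}(u)$. By Lemma 1, the smooth functions $\Pi(v;u_{A^c})$ and $\Pi(Rv;Ru_{A^c})$ of $v$ are proportional. Dividing each by its value at $v=u_A$ gives

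$$
\prod_i\mu_i\Big(\prod_b\xi_b^{\sigma_b}\Big)=\prod_i\mu'_i\Big(\prod_b\xi_b^{\sigma_b}\Big)\quad\text{for all }v.\tag{6}
$$

Here $b=(x',y')$ runs over the bonds with $x'\in A$, and

$$
\sigma_b=\sigma_{x'}\sigma_{y'},\qquad \xi_b=e^{\beta(v_{x'}-u_{x'})\cdot u_{y'}}.
$$

*The $\xi_b$ are algebraically independent.* A monomial with integer exponents $n_b$ is a constant times $\prod_{x'}e^{v_{x'}\cdot h_{x'}}$, where $h_{x'}=\beta\sum_{y'}n_{x'y'}u_{y'}$. For almost every $u$, different exponents give different families $(h_{x'})$. It therefore suffices to show that finitely many functions $e^{v\cdot h}$ with distinct $h$ are linearly independent on the sphere.

Restrict them to a great circle on whose plane the vectors $h$ have distinct projections. They become $\exp(\alpha\zeta+\bar\alpha/\zeta)$, with $|\zeta|=1$ and distinct complex $\alpha$. A linear relation among them extends to all $\zeta\ne0$. This is impossible, because one term dominates as $\zeta\to\infty$ in a generic direction.

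Thus (6) is an identity between Laurent polynomials. Set $\xi_b=1$ for the bonds not contained in $B$, and put $z_b=\xi_b^2$. We obtain

$$
\prod_iQ_{\mu_i}=\prod_iQ_{\mu_i'},\qquad Q_\mu(z)=\mu\Big(\prod_{b\subset B}z_b^{(1+\sigma_b)/2}\Big).
$$

*Each $Q_\mu$ is irreducible.* It has degree one in each variable. A nontrivial factorization would therefore split the bonds of $B$ into two nonempty families whose variables $\sigma_b$ are independent under $\mu$. The bonds of $B$ are connected through plaquettes, so some plaquette would contain bonds of both families.

The product of the four $\sigma_b$ around that plaquette is $1$. The two partial products would thus be equal and independent, hence constant. This contradicts the fact that a Gibbs state gives positive probability to every configuration in $B$.

By unique factorization and the normalization $Q_\mu(1,\dots,1)=1$, the $Q_{\mu_i'}$ are a permutation of the $Q_{\mu_i}$. The bond variables in $B$ therefore have the same joint law under $\bar\mu_u$ and $\bar\mu_{Ru}$. Since $\sigma_x\sigma_y$ is a product of bond variables, the lemma follows. ∎

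*Proof of Theorem 1.* Let $\pi_u$ be the decomposition of $\bar\mu_u$ into pure states. The lists of the weights of the atoms of $\kappa_u$ and of $\pi_u$ are translation-invariant functions of $u$. By ergodicity they are almost surely deterministic. We show that a nonempty list produces a finite metastate.

Suppose first that $\kappa_u$ has atoms, and take the uniform law on those of maximal weight. Properties (M1) and (M2) are immediate. Property (M3) also holds, because $\mu\mapsto\mu^A$ is injective and the image of $\kappa_u$ under this map depends only on $u_{A^c}$.

Suppose next that $\pi_u$ has atoms, and again take the uniform law on the heaviest ones. Only (M3) needs proof. Let $\alpha$ be a pure state of the cavity system, and let $\pi_{\mu^A}$ be the decomposition of $\mu^A$. For almost every value $v$ of $u_A$, the pure state obtained by reweighting $\alpha$ with $e^{-\beta H_A(v)}$ has weight

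$$
\mathbb E\left[\pi_{\mu^A}(\{\alpha\})\,\frac{\alpha(e^{-\beta H_A(v)})}{\mu^A(e^{-\beta H_A(v)})}\ \middle|\ u_{A^c}\right]
$$

in $\pi_u$. This is a Lipschitz function of $v$, and it takes values in a fixed countable set for almost every $v$. Its gradient vanishes almost everywhere, so it is constant. The cavity states of the heaviest atoms therefore depend only on $u_{A^c}$, which is (M3).

In either case we obtain a finite metastate. Its joint law for $(u,\sigma)$ is absolutely continuous with respect to the original one, so (2) still holds. By Lemma 5, the matrix

$$
\mathbb E\,\mu(\bar s_B\bar s_B^{\,T})=|B|^{-2}\sum_{x,y\in B}\mathbb E\big[u_xu_y^T\,\bar\mu_u(\sigma_x\sigma_y)\big]
$$

commutes with every rotation. By (2) it converges to $(m^*)^2ee^T$. For $N\ge2$ this forces $m^*=0$.

If $m^*>0$, both lists are therefore empty, which proves (a) and (b). By (2), $\pi_u$-almost every pure state has magnetization $m^*e$. Since $\pi_u$ has no atoms, there are uncountably many such states. ∎

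### 4.2. Magnetic correlations

*Proof of Theorem 2(a).* Take two distinct sites $x,y$. By translation invariance we may assume that $y$ is odd. Let $\mathcal S$ consist of all even sites other than $x$. If $x$ is even, let $\mathcal Z$ be the six products $\epsilon_x\epsilon_{y'}$ with $y'\sim x$. Otherwise let $\mathcal Z$ be empty.

All the couplings, and hence $\langle\sigma_x\sigma_y\rangle$, are functions of $(\mathcal R,\mathcal Z,Y)$. Rotation invariance gives

$$
G_m(x-y)=N\,\mathbb E\big[a_xa_y\,\epsilon_x\epsilon_y\,\langle\sigma_x\sigma_y\rangle\big].
$$

Since $\mathbb E\,a_x^2a_y^2=N^{-2}$, Cauchy–Schwarz and Lemma 3 give

$$
G_m(x-y)^2\le\mathbb E\big[\mathbb E(\epsilon_x\epsilon_y\mid\mathcal R,\mathcal Z,\mathcal O)^2\big].\tag{7}
$$

The data $\mathcal Z$ and $\mathcal O$ reveal only relative signs, and so they divide the sites into clusters. If $x$ and $y$ lie in different clusters, flipping the cluster of $y$ preserves the data and reverses $\epsilon_x\epsilon_y$. The conditional mean in (7) is then zero.

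If they lie in the same cluster and $|x-y|\ge2$, an open minimal chain of at least $(|x-y|-1)/2$ stars starts at one of the six neighbors of $y$. By Lemma 4, the right-hand side of (7) is at most $\frac65q^{(|x-y|-1)/2}$. For $|x-y|\le1$ the stated bound is trivial. The temperature has played no role.

To show that $m^*=0$, use a metastate selected by a field along the first axis. Let $A$ be a large cube centered at an odd site $y$, and let $\mathcal S$ be its even sites. Let $\mathcal Z$ contain the signs of all non-star sites outside $A$ or on its inner boundary.

Then $\mu(\sigma_y)$ is a function of $(\mathcal R,\mathcal Z,Y)$ and $\mu^A$. By (M3), conditioning on $\mu^A$ does not affect the law of $u_A$. Since $m^*=\mathbb E[a_y\epsilon_y\,\mu(\sigma_y)]$, the same argument bounds $(m^*)^2$ by the probability that an open chain joins $y$ to the boundary of $A$. This probability tends to zero as $A$ grows. ∎

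### 4.3. Boundary conditions and stiffness

*Proof of Theorem 2(b).* Label the heights by $-L/2<x_3\le L/2$, and place the seam between heights $0$ and $1$. For $2\le w\le L/2-2$, let $\Sigma$ be the slab $|x_3|\le w$. We prove the stronger estimate

$$
d_{\rm TV}\big((j,u_{\Sigma^c}),\,(j^a,u_{\Sigma^c})\big)\le\delta\equiv NL\,q^{w/2}.\tag{8}
$$

Part (b) is the case $w=L/2-2$.

Let $R_i$ reverse the first $i$ coordinates. Define $j^{(i)}$ by using $u_x\cdot R_iu_y$ on the seam and $u_x\cdot u_y$ elsewhere. Then $j^{(0)}=j$ and $j^{(N)}=j^a$.

To compare two successive values of $i$, introduce a further hidden fair sign $t$. Use the couplings $j^{(i-1)}$ if $t=1$ and $j^{(i)}$ if $t=-1$. Define the signs $\epsilon_y$ with respect to the $i$th coordinate. Let $\mathcal S$ be the even sites of $\Sigma$, and let $\mathcal Z$ contain the signs of all non-star sites with $|y_3|\ge w$. The couplings and $u_{\Sigma^c}$ are functions of $(\mathcal R,\mathcal Z,Y)$.

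Put $\hat\epsilon_y=\epsilon_y$ above the seam and $\hat\epsilon_y=t\epsilon_y$ below it. The class $X_x$ of each star is now the class of the six neighboring $\hat\epsilon_y$. A star sees the vectors $u_y^\perp$ across the seam through a fixed orthogonal map, which does not change their law. Lemmas 2–4 therefore apply, with $t$ included among the hidden signs.

Suppose that no open chain joins a site of height at least $w$ to a site of height at most $-w$. Reverse $t$, and reverse $\hat\epsilon$ on all sites of height at most $-w$ and on all sites joined to them by open chains. This leaves $\mathcal Z$ and $\mathcal O$ unchanged. The conditional mean of $t$ is therefore zero on this event.

A chain crossing the slab has at least $w$ stars. It starts at one of the $L^2$ stars of height $w$ or $w-1$. Lemmas 3 and 4 give

$$
\mathbb E\big[\mathbb E(t\mid\mathcal R,\mathcal Z,Y)^2\big]\le L^2q^w .
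$$

The total variation distance between the laws of the data for $t=1$ and $t=-1$ equals $\mathbb E|\mathbb E(t\mid\mathcal R,\mathcal Z,Y)|$. It is therefore at most $Lq^{w/2}$. Summing over $i$ proves (8). ∎

*Proof of Theorem 2(c).* As a function of the couplings, $\Delta F$ changes sign under $j\to j^a$, and $|\Delta F|\le2L^2$. Hence $|\overline{\Delta F}|\le2L^2\delta$. Taking $w=L/2-2$ gives the first bound.

For the second bound, let $g=\mathbb E[\Delta F\mid u_{\Sigma^c}]$. By (8),

$$
2\,\mathbb Eg^2=\mathbb E[g\,\Delta F(j)]-\mathbb E[g\,\Delta F(j^a)]\le8L^4\delta .
$$

Changing one axis changes $\Delta F$ by at most $24$. The Efron–Stein inequality, applied to the $(2w+1)L^2$ axes in $\Sigma$, bounds the conditional variance of $\Delta F$ by $288(2w+1)L^2$. Therefore

$$
\overline{\Delta F^2}\le288(2w+1)L^2+4NL^5q^{w/2}.
$$

Choose $w=\max\{2,\lceil6\ln L/\ln(1/q)\rceil\}$. This is admissible for large $L$, and it makes the last term at most $4NL^2$. The remaining values of $L$ are absorbed in $C_N$. ∎

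The exponential form of part (b) cannot be improved. As observed in [4] for $N=3$, the product of the couplings along a line winding through the seam has mean $N^{1-L}$ for $j$ and $-N^{1-L}$ for $j^a$. The total variation distance is thus at least $N^{1-L}$.

## 5. Conclusions

The numerical picture of [3] has two parts: the overlap variables are critical, and the magnetic variables are not. We have proved the second part for all $N\ge35$. The proof covers every temperature and every lattice size considered in Theorem 2. The magnetic susceptibility is bounded uniformly, and the magnetic correlation length is at most $4/\ln(1/q)$. For these $N$ there is no low-temperature phase with magnetic QLRO, the possibility that remained open for $N=3$ in [4]. Periodic and antiperiodic samples also become statistically equivalent, and the domain-wall free energy obeys the spin-glass bound.

For the physical cases $N=2$ and $N=3$ we have excluded an ordinary ferromagnetic phase, with no assumption and no modification of Hamiltonian (1). A magnetized phase would need uncountably many pure states for each direction of the magnetization. Its local state would also depend on the disorder arbitrarily far away, since the metastate would have no atoms. In this sense the ferromagnetic alternative raised in [3] for $N=2$ can occur only within a glass.

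The threshold $35$ is not optimal, and the Cayley-tree results of [9] suggest a much smaller one. However, we do not expect the argument of Sec. 3.2 to reach $N=3$. There are then three couplings per site and only two degrees of freedom per axis, so the couplings should determine the axes up to a global orthogonal transformation. Excluding QLRO for $N=3$ will require information about the Gibbs state itself. The existence of the glass transition, and the equality of its exponents with those of the ISGM, remain unproved for every $N\ge2$.

## References

[1] Harris R, Plischke M and Zuckermann M J, 1973 *Phys. Rev. Lett.* **31**, 160.

[2] Chen J H and Lubensky T C, 1977 *Phys. Rev. B* **16**, 2106.

[3] Parisen Toldin F, Pelissetto A and Vicari E, *Critical behavior of the random-anisotropy model in the strong-anisotropy limit*, 2006 *J. Stat. Mech.* P06002 [cond-mat/0604124].

[4] Liers F, Lukic J, Marinari E, Pelissetto A and Vicari E, *Zero-temperature behavior of the random-anisotropy model in the strong-anisotropy limit*, arXiv:0707.1005.

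[5] Ruiz-Lorenzo J J, Dudka M and Holovatch Yu, *Critical behavior of the three-dimensional random-anisotropy Heisenberg model*, arXiv:2112.13461.

[6] Fisch R, *Finite-size scaling critical behavior of randomly pinned spin-density waves*, arXiv:0902.4049.

[7] Imry Y and Ma S-k, 1975 *Phys. Rev. Lett.* **35**, 1399.

[8] Pelcovits R A, Pytte E and Rudnick J, 1978 *Phys. Rev. Lett.* **40**, 476.

[9] Harris A B, Caflisch R G and Banavar J R, 1987 *Phys. Rev. B* **35**, 4929.

[10] Aizenman M and Wehr J, *Rounding effects of quenched randomness on first-order phase transitions*, 1990 *Commun. Math. Phys.* **130**, 489.

[11] Dario P, Harel M and Peled R, *Quantitative disorder effects in low-dimensional spin systems*, arXiv:2101.01711.

[12] Fisher D S and Huse D A, 1988 *Phys. Rev. B* **38**, 386.

[13] Pei Y R, *Towards the spin-glass transition in finite dimensions via blue percolation*, arXiv:2609.22301.

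[14] Newman C M and Stein D L, *Metastate approach to thermodynamic chaos*, 1997 *Phys. Rev. E* **55**, 5194.

[15] Georgii H-O, 1988 *Gibbs Measures and Phase Transitions* (Berlin: de Gruyter).

[16] Polyanskiy Y and Wu Y, *Application of information-percolation method to reconstruction problems on graphs*, arXiv:1806.04195.

[17] Abbe E and Boix E, *An information-percolation bound for spin synchronization on general graphs*, arXiv:1806.03227.

[18] Brennan M, Bresler G and Huang B, *De Finetti-style results for Wishart matrices: combinatorial structure and phase transitions*, arXiv:2103.14011.

[19] Wolff U, 1989 *Phys. Rev. Lett.* **62**, 361.
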